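\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bPhi}{\overline{\Phi}}

\title{Finite-length Bounds on Tail Probability for Markov Chains\\
within a Constant Shift,\\ and Application to Simple Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
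We bound the tail probability of a bounded additive functional of a Markov chain from both sides by a single Gaussian tail, evaluated at the signed root of the large deviation exponent. The only error is a shift of the threshold by an absolute constant times the range of the summand times a mixing time $\tau$. The bounds hold for every length, threshold and initial distribution, on an arbitrary state space, and $\tau$ is finite for every finite ergodic chain. When the summands may depend on time, the order $\tau$ is optimal for every chain. For i.i.d.\ summands in $[0,1]$, the best shift is exactly $1$. As an application, we determine the minimum error probability of the second kind in simple hypothesis testing up to a constant factor, uniformly in the length and in the constraint on the error of the first kind.
\end{abstract}

\section{Introduction}

Let $X_0,X_1,\ldots$ be a Markov chain, and let $S_n=\sum_{i=1}^n g(X_i,X_{i-1})$. Watanabe and Hayashi \cite{WH} sought bounds on the tail of $S_n$ that hold at each length, have a computational cost independent of $n$, and are asymptotically tight. For finite chains they obtained such bounds from the potential function $\phi$ of an exponential family of transition matrices, and applied them to simple hypothesis testing. Their bounds give the correct exponents for moderate and large deviations. However, at a fixed deviation of the sample mean, they leave a gap of order $\sqrt n$ in the logarithm of the probability. The central limit regime needs a separate bound, and continuous state spaces were left as an open problem.

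Several sharper results are known. Moulos and Anantharam \cite{MA} gave an upper bound whose prefactor does not depend on the threshold, under conditions on the positive entries of the transition matrix. Asymptotic formulas of Bahadur--Rao type \cite{BR} are available for many chains \cite{Miller,INN,Jensen,KM,FH,DS}. They concern thresholds that stay away from the ends of the range, and their error terms depend on the chain and on $g$. Berry--Esseen bounds \cite{HLP,Kl,DH} control the absolute error, and Cram\'er-type theorems and the resulting quantile couplings \cite{Fan,Jirak} cover moderate deviations. For independent observations there are sharp finite-length tail bounds \cite{FGL}. There are also finite-length bounds on the optimal error of a test, under a constant constraint \cite{PPV} and under an exponential constraint \cite{LK}, with constants that depend on the constraint.

We ask for one bound with all of the following properties.
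\begin{itemize}
\item[(1)] \emph{Accuracy.} It locates each quantile of $S_n$ within a constant.
\item[(2)] \emph{Range.} The same constant serves for all lengths and all thresholds.
\item[(3)] \emph{Uniformity.} The constant depends only on the range of $g$ and on a mixing time. No lattice condition, lower bound on the variance, or finiteness of the state space is assumed.
\end{itemize}
For the binomial distribution such a bound was found by Alfers and Dinges \cite{AD} and by Zubkov and Serov \cite{ZS}, in terms of the signed root of the log-likelihood ratio. Harremo\"es \cite{Har} treated several other classical families, and an asymptotic version for i.i.d.\ sums appears in \cite{GHT}. Reiczigel, Rejt\H{o} and Tusn\'ady \cite[Section 2]{RRT} suggested that this approximation may have a bounded error for general i.i.d.\ sums.

This paper proves a bound with properties (1)--(3) for Markov chains, and identifies the mixing time that governs it. For bounded i.i.d.\ summands we confirm the suggestion of \cite{RRT} with the best possible constant. For Markov chains our absolute constant is effective, but we have not evaluated it numerically.

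Section \ref{s:sum} summarizes the results, and Section \ref{s:leg} relates their tail and quantile forms. Section \ref{s:cgf} treats the cumulant generating function. Sections \ref{s:var} and \ref{s:loc} estimate variances and local probabilities along the whole exponential family. Section \ref{s:tail} proves the tail bound and its optimality, and Section \ref{s:test} treats hypothesis testing. The sharp i.i.d.\ bound is proved in Appendix \ref{s:iid}.

\section{Summary of results}\label{s:sum}

All functions are measurable, and $\osc f:=\sup_{x,x'}|f(x)-f(x')|$. For a Markov kernel $W$, we write $Wf(\bar x):=\int f(x)W(dx|\bar x)$. We denote the standard Gaussian distribution function by $\Phi$, and put $\bPhi:=1-\Phi$. The letter $c$ denotes a positive \emph{absolute} constant, whose value may change between occurrences.

We call a kernel $Q$ \emph{contracting} when
\begin{equation}\label{contr}
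\osc \log Qe^{f}\le \tfrac12\osc f\qquad\text{for every bounded real function } f .
\end{equation}
Let $\tau(W)$ be the least $m\ge1$ such that $W^m$ is contracting. It equals $1$ in the i.i.d.\ case. By Lemma \ref{L:birk}, it is at most the uniform mixing time, that is, the least $m$ such that $\frac12\pi\le W^m(\cdot|x)\le\frac32\pi$ for all $x$, where $\pi$ is the stationary distribution. In particular, it is finite for every ergodic transition matrix. Periodic matrices are covered by Remark \ref{R:per}.

\subsection{Cumulant generating function}
Let $X_0,X_1,\ldots$ have kernel $W$ and any initial distribution. Let $g$ be bounded and $\tau(W)<\infty$, and put
\[
\Delta:=\tau(W)\osc g,\qquad \phi_n(\theta):=\log\E e^{\theta S_n},\qquad
\phi(\theta):=\lim_{n\to\infty}\phi_n(\theta)/n .
\]
We will show that the limit exists, is a $C^2$ function, and satisfies $|\phi_n(\theta)-n\phi(\theta)|\le2\Delta|\theta|$. For a finite chain, $e^{\phi(\theta)}$ is the Perron--Frobenius eigenvalue of $W(x|\bar x)e^{\theta g(x,\bar x)}$. Following \cite{WH}, we write the relative entropy within the exponential family as
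\[
D(W_\theta\|W_{\bar\theta}):=(\theta-\bar\theta)\phi'(\theta)-\phi(\theta)+\phi(\bar\theta).
\]

\subsection{Tail probability}
Define the signed root
\[
r_n(t):=\sgn(t-n\phi'(0))\sqrt{2\sup\nolimits_\theta[\theta t-n\phi(\theta)]}\ \in[-\infty,\infty].
\]
Thus $r_n(n\phi'(\theta))=\sgn(\theta)\sqrt{2nD(W_\theta\|W_0)}$. Our main result (Theorem \ref{T:main}) is that, for all $n\ge1$ and $t\in\R$,
\begin{equation}\label{main}
\PP\{S_n>t+c\Delta\}\ \le\ \bPhi(r_n(t))\ \le\ \PP\{S_n\ge t-c\Delta\}.
\end{equation}
The middle term requires only a Legendre transform of $\phi$, so it is $O(1)$-computable in the sense of \cite{WH}.

The bound extends to time-dependent kernels and summands (Theorem \ref{T:gen}). With time-dependent summands in $[0,1]$, the best shift $C^*(W)$ satisfies
\[
\tau(W)/c\le 1+C^*(W)\le c\,\tau(W)
\]
for every kernel $W$ (Theorem \ref{T:opt}). For i.i.d.\ summands $g(X_i)$, the shift $c\Delta$ in \eqref{main} can be replaced by $\osc g$, and by no smaller multiple of it (Theorem \ref{T:iid}).

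\subsection{Simple hypothesis testing}
Consider two chains with kernels $W_0,W_1$ and initial distributions $P_0,P_1$. Suppose that $g:=\log(dW_1/dW_0)$ and $h:=\log(dP_1/dP_0)$ are bounded. Let $\beta_\epsilon$ be the minimum error probability under $W_0$ when the error probability under $W_1$ is at most $\epsilon$. For all $n$ and $\theta\in[0,1]$, the choice $\epsilon=\bPhi(\sqrt{2nD(W_\theta\|W_1)})$ gives
\begin{equation}\label{testsum}
\Bigl|\log\beta_\epsilon-\log\bPhi\bigl(\sqrt{2nD(W_\theta\|W_0)}\bigr)\Bigr|
\le c\,\tau(W_1)\osc g+\|h\|_\infty .
\end{equation}
That is, the Hoeffding trade-off is correct up to a constant factor at every length, once $e^{-x}$ is replaced by $\bPhi(\sqrt{2x})$. Theorem \ref{T:test} covers every $\epsilon\in(0,1)$.

\section{Relation with Legendre transform}\label{s:leg}

We call $K:\R\to\R$ \emph{admissible} when it is convex, differentiable and Lipschitz, and $K(0)=0$. Put
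\[
K^*(t):=\sup_\theta[\theta t-K(\theta)],\qquad r_K(t):=\sgn(t-K'(0))\sqrt{2K^*(t)},
\]
and
\[
\Psi_K(z):=\inf_{\theta>0}\frac{K(\theta)+z^2/2}{\theta}\quad(z\ge0),\qquad
\Psi_K(z):=\sup_{\theta<0}\frac{K(\theta)+z^2/2}{\theta}\quad(z\le0).
\]
The function $\Psi_K$ is nondecreasing, and $\Psi_K(0)=K'(0)$. For a bounded random variable $S$, let
\[
q_S(z):=\inf\{t:\PP\{S\le t\}\ge\Phi(z)\},\qquad
\dist(S,K):=\operatorname*{ess\,sup}_{z\in\R}|q_S(z)-\Psi_K(z)| .
\]
If $Z$ is standard Gaussian, then $q_S(Z)$ has the distribution of $S$.

\begin{lemma}\label{L:leg}
Let $K,\tilde K$ be admissible.
\begin{itemize}
\item[(a)] $\dist(S,K)\le C$ holds if and only if
\begin{equation}\label{tailform}
\PP\{S>t+C\}\le\bPhi(r_K(t))\le\PP\{S\ge t-C\}\qquad\text{for all }t\in\R .
\end{equation}
\item[(b)] If $|K(\theta)-\tilde K(\theta)|\le a|\theta|$ for all $\theta$, and $|S-\tilde S|\le a'$, then $\dist(\tilde S,\tilde K)\le\dist(S,K)+a+a'$.
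\item[(c)] Let $K$ be strictly convex, and let $\rho(\theta):=r_K(K'(\theta))$. Then $\Psi_K(\rho(\theta))=K'(\theta)$. Above and below the range of $\rho$, the function $\Psi_K$ equals $K'(\infty)$ and $K'(-\infty)$, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{inverse}
z<r_K(t)\ \Rightarrow\ \Psi_K(z)\le t,\qquad z>r_K(t)\ \Rightarrow\ \Psi_K(z)\ge t .
\end{equation}
By symmetry it suffices to treat $z<r_K(t)$. If $z\ge0$, some $\theta>0$ satisfies $\theta t-K(\theta)>z^2/2$. If $z<0$ and $t<K'(0)$, every $\theta<0$ satisfies $\theta t-K(\theta)<z^2/2$. If $z<0$ and $t\ge K'(0)$, then $\Psi_K(z)\le K'(0)$. In each case $\Psi_K(z)\le t$.

If $\dist(S,K)\le C$, then \eqref{inverse} gives, up to null sets,
\[
\{q_S(Z)>t+C\}\subset\{Z\ge r_K(t)\}\subset\{q_S(Z)\ge t-C\},
\]
which proves \eqref{tailform}. Conversely, assume \eqref{tailform}. For $t>\Psi_K(z)$ we get $\PP\{S>t+C\}\le\bPhi(z)$, so $q_S(z)\le t+C$. For $t<\Psi_K(z)$ we get $\PP\{S<t-C\}\le\Phi(z)$, so $q_S(z')\ge t-C$ for all $z'>z$. Hence $|q_S-\Psi_K|\le C$ at each continuity point of $q_S$.

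Part (b) follows from $|\Psi_K-\Psi_{\tilde K}|\le a$ and $|q_S-q_{\tilde S}|\le a'$. Part (c) holds because the $\theta$-derivative of $(K(\theta)+z^2/2)/\theta$ is $(\rho(\theta)^2-z^2)/(2\theta^2)$.
\end{proof}

\section{Cumulant generating function}\label{s:cgf}

\subsection{Preparations}
The next lemma is a special case of Birkhoff's contraction inequality \cite{Bir}.

\begin{lemma}\label{L:birk}
If $Q(\cdot|x)\le3Q(\cdot|x')$ for all $x,x'$, then $Q$ is contracting.
\end{lemma}

\begin{proof}
Let $\mu_s$ and $\nu_s$ be the probability measures proportional to $e^{sf}Q(\cdot|x)$ and $e^{sf}Q(\cdot|x')$. The density $d\mu_s/d\nu_s$ has mean $1$ and takes values in some interval $[a,9a]$. Hence their total variation distance is at most $(1-a)(9a-1)/(8a)\le\frac12$. Therefore
\[
\log Qe^f(x)-\log Qe^f(x')=\int_0^1(\mu_sf-\nu_sf)\,ds\le\tfrac12\osc f .\qedhere
\]
\end{proof}

An \emph{additive chain} is a sequence $(X_i,\xi_i)_{i=1}^N$ with $\xi_i\in[0,1]$ and a fixed initial state $X_0$, in which the law of $(X_i,\xi_i)$ given the past is a kernel $\Gamma_i(\cdot|X_{i-1})$. The state spaces may depend on $i$. Let $Q_i$ be the kernel from $X_{i-1}$ to $X_i$. For an additive chain we write
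\[
S_k:=\xi_1+\dots+\xi_k,\qquad S:=S_N,\qquad K(\theta):=\log\E e^{\theta S}.
\]
Expectations of the future given $X_i=x$ are computed from the kernels, so they are defined for every $x$. The chain is \emph{contracting} when every $Q_i$ is contracting. For $T\ge2$, it is \emph{$T$-regular} when
\begin{equation}\label{reg}
(Q_if(x))^2\le T\,Q_if(x')\qquad\text{for all } i,\ x,\ x' \text{ and } 0\le f\le1 .
\end{equation}

The following \emph{blocking} reduces our problem to additive chains. Consider a sum $\sum_{i=1}^n g_i(X_i,X_{i-1})$ over a Markov chain with a fixed initial state. Suppose that $\osc g_i\le b$ and that all $\tau$-step kernels are contracting. Put $N=\lceil n/\tau\rceil$. Take $X_{j\tau}$ as the $j$-th state for $j<N$, and a constant as the $N$-th state. Let $\xi_j$ be the sum of $(g_i-\inf g_i)/(\tau b)$ over the $j$-th block of at most $\tau$ indices. The result is a contracting additive chain.

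\subsection{Exponential family}
For an additive chain, define $d\PP_\theta:=e^{\theta S-K(\theta)}d\PP$ and
\[
v_i^\theta(x):=\E[e^{\theta(S-S_i)}|X_i=x],\qquad
\ell_i:=\theta\xi_i+\log v^\theta_i(X_i)-\log v^\theta_{i-1}(X_{i-1}).
\]
Then $\sum_i\ell_i=\theta S-K(\theta)$, and $\PP_\theta$ is the additive chain with kernels $e^{\ell_i}\Gamma_i$.

\begin{lemma}\label{L:tilt}
For a contracting additive chain and any $\theta\in\R$, we have $\osc\log v_i^\theta\le2|\theta|$ and $|\ell_i|\le3|\theta|$. Moreover, $\PP_\theta$ is $T_\theta$-regular with $T_\theta:=8e^{9|\theta|}$.
\end{lemma}

\begin{proof}
The function $v^\theta_{i-1}$ lies between $Q_iv^\theta_i$ and $e^\theta Q_iv^\theta_i$. Hence
\[
\osc\log v^\theta_{i-1}\le|\theta|+\tfrac12\osc\log v^\theta_i,
\]
and $v^\theta_N=1$ gives the first claim. The values of $\theta\xi_i+\log v_i^\theta(X_i)$ lie in an interval of length $3|\theta|$, which also contains the values of $\log v_{i-1}^\theta$. This gives the second claim.

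Let $0\le f\le1$, $p=Q_if(x)$ and $p'=Q_if(x')$. Applying \eqref{contr} to $\log(a+f)$ with $a>0$, we get $(a+p)^2\le(a+p')^2(1+1/a)$. Letting $a\downarrow p'$ gives $p^2\le8p'$. Tilting changes each of $p$ and $p'$ by a factor of at most $e^{3|\theta|}$.
\end{proof}

\begin{corollary}\label{C:cgf}
In the setting of Section \ref{s:sum}, the limit $\phi$ exists and does not depend on the initial distribution. Moreover, $|\phi_n(\theta)-n\phi(\theta)|\le2\Delta|\theta|$ for all $n$ and $\theta$.
\end{corollary}

\begin{proof}
Let $a_n^+$ and $a_n^-$ be the supremum and infimum over $x$ of $\log\E[e^{\theta S_n}|X_0=x]$. Blocking and Lemma \ref{L:tilt} give $a_n^+-a_n^-\le2\Delta|\theta|$. By the Markov property, $a_n^+$ is subadditive and $a_n^-$ is superadditive. Hence $a_n^\pm/n$ have a common limit $\phi(\theta)$, and both $n\phi(\theta)$ and $\phi_n(\theta)$ lie in $[a_n^-,a_n^+]$.
\end{proof}

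\section{Variance}\label{s:var}

At the parameter $\theta$, a shift of the threshold by $C$ changes the Chernoff bound by a factor of about $e^{C|\theta|}$. We can therefore afford to lose any fixed power of $T_\theta$, and the estimates below are designed to lose no more than this.

\subsection{Regular chains}
Fix a $T$-regular additive chain, and put $V:=\Var S$ and $\delta:=1-1/T$. Since $T\ge2$, numerical factors can be absorbed into $T^c$. The next lemma and the martingale decomposition after it are standard; see \cite{SV}.

\begin{lemma}\label{L:mix}
\begin{itemize}
\item[(a)] $\osc Q_if\le\delta\osc f$ for every bounded complex function $f$.
\item[(b)] If also $\E f(X_i)=0$, then $\|Q_if(X_{i-1})\|_2\le\sqrt\delta\,\|f(X_i)\|_2$.
\item[(c)] Bounded real functions $Y_i$ of $(X_{i-1},X_i,\xi_i)$ satisfy $\Var\sum_iY_i\le5T\sum_i\E Y_i^2$.
\end{itemize}
\end{lemma}

\begin{proof}
With $p=Q_i(A|x)$, \eqref{reg} gives $Q_i(A|x)-Q_i(A|x')\le p-p^2/T\le\delta$. This proves (a).

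For (b), we may take $f$ real with $\|f\|_2=1$. The adjoint $Q_i^*$ is a conditional expectation, so it has versions that do not increase oscillation. Thus $\|(Q_i^*Q_i)^kf\|_2\le\delta^k\osc f$. Jensen's inequality for the spectral measure gives $\|Q_if\|_2^2\le\langle f,(Q_i^*Q_i)^kf\rangle^{1/k}$, and we let $k\to\infty$.

By (b), $|\Cov(Y_i,Y_j)|\le\delta^{(j-i-1)/2}\|Y_i\|_2\|Y_j\|_2$ for $i<j$. Since $1-\sqrt\delta\ge1/(2T)$, we obtain (c).
\end{proof}

Let $u_i(x):=\E[S-S_i|X_i=x]$ and $d_i:=\xi_i+u_i(X_i)-u_{i-1}(X_{i-1})$. The $d_i$ are martingale differences. Since $\osc u_{i-1}\le1+\delta\osc u_i$, we have
\begin{equation}\label{mart}
\osc u_i\le T,\qquad |d_i|\le2T,\qquad S-\E S=\sum_id_i,\qquad V=\sum_i\E d_i^2 .
\end{equation}
We will exponentiate the increments, so we need a decomposition whose increments are bounded independently of $T$.

\begin{lemma}\label{L:gauge}
There are functions $\tilde u_i$ with $\osc\tilde u_i\le3$ and $\tilde u_N=0$ that have the following property. Let $\eta_i$ be $\xi_i+\tilde u_i(X_i)-\tilde u_{i-1}(X_{i-1})$ minus its expectation. Then
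\[
|\eta_i|\le7,\qquad \sum_i\eta_i=S-\E S,\qquad \sum_i\E\eta_i^2\le T^cV .
\]
\end{lemma}

\begin{proof}
For $i<N$, call a state $x$ good at time $i$ when $\PP\{|d_{i+1}|>1\,|\,X_i=x\}<1/(4T)$. For a good $x$, the set $A_x:=\{y:u_{i+1}(y)-u_i(x)\in[-2,1]\}$ satisfies $Q_{i+1}(A_x|x)>1-1/(4T)$. By \eqref{reg}, $Q_{i+1}(A_x|x')\ge1/(4T)$ for every $x'$. If $x'$ is also good, then $A_x$ meets $A_{x'}$, and hence $|u_i(x)-u_i(x')|\le3$.

Define $\tilde u_i$ by clipping $u_i$ to the smallest closed interval that contains its values at good states. If there is no good state, let $\tilde u_i$ be any one value of $u_i$. Markov's inequality shows that $X_i$ fails to be good with probability at most $4T\,\E d_{i+1}^2$. Therefore
\[
\E(u_i-\tilde u_i)(X_i)^2\le4T^3\,\E d_{i+1}^2 .
\]
Together with \eqref{mart}, this gives the last claim. The first two follow from the construction.
\end{proof}

For $z\in\mathbb C$, put $w_i(x):=\E[\exp(z\sum_{j>i}\eta_j)|X_i=x]$ and $m_i:=\E w_i(X_i)$. Then $m_N=1$ and $m_0=\E e^{z(S-\E S)}$. When $m_i\ne0$, put $\bar w_i:=w_i/m_i$ and $\gamma_i:=m_{i-1}/m_i$. The Markov property gives
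\begin{equation}\label{rec}
\gamma_i-1=\E[(e^{z\eta_i}-1)\bar w_i(X_i)],\qquad
\frac{w_{i-1}}{m_i}=Q_i\bar w_i+\E[(e^{z\eta_i}-1)\bar w_i(X_i)\,|\,X_{i-1}=\cdot\,].
\end{equation}

\begin{lemma}\label{L:L2}
Let $B\ge e^{7|z|}$. If $m_i\neq0$ and $|\bar w_i|\le B$ for all $i$, then $\sum_i|\gamma_i-1|\le(TB)^cV$.
\end{lemma}

\begin{proof}
Put $s_i:=\|\eta_i\|_2$ and $e_i:=\|\bar w_i(X_i)-1\|_2$. We have $|e^{z\eta_i}-1|\le B^2|\eta_i|$ and $|e^{z\eta_i}-1-z\eta_i|\le B^2\eta_i^2$. Since $\E\eta_i=0$, the first identity in \eqref{rec} gives
\begin{equation}\label{gam}
|\gamma_i-1|\le B^3s_i,\qquad |\gamma_i-1|\le B^2(s_i^2+s_ie_i).
\end{equation}
The second identity can be written as
\[
\bar w_{i-1}-1=Q_i(\bar w_i-1)+\E[(e^{z\eta_i}-1)\bar w_i(X_i)\,|\,X_{i-1}=\cdot\,]-(\gamma_i-1)\bar w_{i-1}.
\]
Hence $e_{i-1}\le\sqrt\delta\,e_i+2B^4s_i$ by Lemma \ref{L:mix}(b). As $e_N=0$, we get $\sum e_i^2\le(4TB^4)^2\sum s_i^2$. Now sum the second inequality in \eqref{gam}, and use the Cauchy--Schwarz inequality and Lemma \ref{L:gauge}.
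\end{proof}

For uniformly elliptic chains, the rate $V^{-1/2}$ in the next lemma is due to Dolgopyat and Hafouta \cite{DH}. We need it under \eqref{reg}, with a constant polynomial in $T$.

\begin{lemma}\label{L:BE}
We have $|\E(S-\E S)^3|\le T^cV$. When $V>0$, we also have
\[
\sup_y\bigl|\PP\{S-\E S\le y\}-\Phi(y/\sqrt V)\bigr|\le T^c/\sqrt V .
\]
\end{lemma}

\begin{proof}
Let $|z|\le1/(100T)$, so that $|e^{z\eta_i}-1|\le a:=1/(6T)$. We show by backward induction that $m_i\ne0$ and $\osc\bar w_i\le1$. This is clear for $i=N$. If it holds for $i$, then $|\bar w_i|\le2$, and \eqref{rec} gives
\[
|\gamma_i-1|\le2a,\qquad \osc(w_{i-1}/m_i)\le\delta+4a=1-2a\le|\gamma_i| .
\]
So it holds for $i-1$.

Thus $\Lambda(z):=\sum_i\log\gamma_i$ is an analytic logarithm of $\E e^{z(S-\E S)}$ on this disc. Lemma \ref{L:L2} with $B=2$ gives $|\Lambda|\le T^cV$. Cauchy's estimates yield the first claim. They also yield a number $A=T^c$ such that $|\Lambda(\mathrm it)+Vt^2/2|\le AV|t|^3$ for $|t|\le1/(4A)$. For these $t$,
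\[
|e^{\Lambda(\mathrm it)}-e^{-Vt^2/2}|\le AV|t|^3e^{-Vt^2/4}.
\]
Esseen's smoothing inequality \cite[Section XVI.3]{Feller} now bounds the supremum by
\[
\frac1\pi\int_\R AVt^2e^{-Vt^2/4}\,dt+\frac{24}{\pi}\cdot\frac{4A}{\sqrt{2\pi V}}\le\frac{cA}{\sqrt V}.\qedhere
\]
\end{proof}

\subsection{Variance along the exponential family}

\begin{proposition}\label{P:var}
For a contracting additive chain, the function $V(\theta):=K''(\theta)$ satisfies, for all $\theta\in\R$,
\begin{equation}\label{varcomp}
|V'(\theta)|\le e^{c(1+|\theta|)}V(\theta),\qquad
e^{-c|\theta|}V(0)\le V(\theta)\le e^{c|\theta|}V(0).
\end{equation}
\end{proposition}

\begin{proof}
The first bound is Lemma \ref{L:BE} applied to $\PP_\theta$, and it implies the second for $|\theta|\le1$. Replacing $\xi_i$ by $1-\xi_i$ if necessary, we may assume $\theta\ge1$. Put
\[
I(\theta):=\theta K'(\theta)-K(\theta)=\int_0^\theta sV(s)\,ds .
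\]

For $\alpha,\alpha'\in[0,2\theta]$, apply Lemma \ref{L:L2} to the chain $\PP_\alpha$ with $z=\alpha'-\alpha$. Here $w_i$ is a positive multiple of $e^{-z\tilde u_i}v_i^{\alpha'}/v_i^{\alpha}$, so Lemmas \ref{L:tilt} and \ref{L:gauge} allow $B=e^{c\theta}$. Since $\log m_0\le\sum|\gamma_i-1|$, we obtain
\[
K(\alpha')-K(\alpha)-(\alpha'-\alpha)K'(\alpha)\le e^{c\theta}V(\alpha).
\]
For $(\alpha,\alpha')=(\theta,0)$ the left side is $I(\theta)$. For $(\alpha,\alpha')=(0,2\theta)$ it is $\int_0^{2\theta}(2\theta-s)V(s)\,ds\ge I(\theta)$. Hence
\begin{equation}\label{Iup}
I(\theta)\le e^{c\theta}\min\{V(0),V(\theta)\}.
\end{equation}

In the other direction, $V(0)\le cI(1)\le cI(\theta)$ by the case already proved. Also, since $\E_\theta e^{-\ell_i}=1$ and $|\ell_i|\le3\theta$, Lemma \ref{L:mix}(c) gives
\[
I(\theta)=\sum_i\E_\theta[e^{-\ell_i}-1+\ell_i]\ge\frac{e^{-3\theta}}2\sum_i\E_\theta\ell_i^2
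\ge\frac{e^{-3\theta}}{10T_\theta}\,\theta^2V(\theta).
\]
So $\max\{V(0),V(\theta)\}\le e^{c\theta}I(\theta)$. Combined with \eqref{Iup}, this completes the proof.
\end{proof}

\begin{corollary}\label{C:phi}
In the setting of Section \ref{s:sum}, $\phi$ is admissible and of class $C^2$. Either $\phi''\equiv0$, or $\phi''>0$ everywhere. In the second case $\log\phi''$ is locally Lipschitz, its Lipschitz constant on $[-3/\Delta,3/\Delta]$ is at most $c\Delta$, and $|\log(\phi''(\theta)/\phi''(0))|\le c\Delta|\theta|$ for all $\theta$.
\end{corollary}

\begin{proof}
Fix an initial state and apply blocking. By \eqref{mart}, $\phi_n''(0)/n$ is bounded in $n$. By \eqref{varcomp}, the functions $\phi_n''/n$ are then uniformly bounded and uniformly Lipschitz on compact sets. Since $\phi_n/n\to\phi$, the Arzel\`a--Ascoli theorem shows that $\phi\in C^2$ and that $\phi_n''/n\to\phi''$ locally uniformly. The claimed bounds are limits of \eqref{varcomp}, after rescaling by $\Delta$. Finally, $\phi$ is convex and $|\phi'|\le\|g\|_\infty$.
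\end{proof}

\section{Local probability}\label{s:loc}

Lemma \ref{L:BE} gives lower bounds on the probabilities of intervals of length $T^c$. We need intervals whose length does not depend on $T$. We obtain them by exchanging the futures of two independent paths at a stopping time, in the spirit of the reflection argument of Karlin and McGregor \cite{KMc}.

\begin{lemma}\label{L:switch}
For a $T$-regular additive chain, a real number $a$ and an integer $L\ge1$,
\[
\PP\{a-L\le S\le a\}\;\PP\{S\ge a\}\le L\sqrt{T\,\PP\{|S-a|\le2\}} .
\]
\end{lemma}

\begin{proof}
Let $\mu_k(\cdot|x)$ be the law of $S-S_k$ given $X_k=x$. For all $y,x,x'$, we have
\begin{equation}\label{future}
\mu_k([y-1,y+1]\,|x)^2\le T\,\mu_k([y-2,y+2]\,|x').
\end{equation}
This is trivial for $k=N$. For $k<N$, apply \eqref{reg} to $f=\mu_{k+1}([y-2,y+1]\,|\,\cdot)$ and use $\xi_{k+1}\in[0,1]$.

Take an independent copy of the chain, marked by primes, and fix $j\in\{0,\dots,L-1\}$. Let $\nu$ be the first time $k\ge0$ with $S_k'-S_k\ge j$. On the event $E_j:=\{a-j-1\le S\le a-j,\ S'\ge a\}$, we have $\nu\le N$ and $S'_\nu-S_\nu\in[j,j+1]$. Hence $S-S_\nu$ is within $1$ of $y:=a-S_\nu'$. The Markov property at $\nu$, \eqref{future} and Jensen's inequality give
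\begin{align*}
\PP(E_j)&\le\E\bigl[\mu_\nu([y-1,y+1]\,|X_\nu);\ \nu\le N\bigr]\\
&\le\Bigl(T\,\E\bigl[\mu_\nu([y-2,y+2]\,|X'_\nu);\ \nu\le N\bigr]\Bigr)^{1/2}
\le\sqrt{T\,\PP\{|S'-a|\le2\}} .
\end{align*}
Summing over $j$ proves the lemma.
\end{proof}

\begin{proposition}\label{P:loc}
A $T$-regular additive chain with $V=\Var S$ satisfies
\[
\sup_y\PP\{y\le S\le y+1\}\le\frac{T^c}{1+\sqrt V},\qquad
\PP\{|S-\E S|\le2\}\ge\frac{T^{-c}}{1+\sqrt V}.
\]
\end{proposition}

\begin{proof}
The first bound follows from Lemma \ref{L:BE}. For the second, put $p:=\PP\{|S-\E S|\le2\}$. Let $B=T^c\ge T^2$ be a valid constant in the normal approximation of Lemma \ref{L:BE}, and put $R:=100B$.

Suppose first that $V\le100R^2$. We may assume $p<\frac12$, so that $\E|S-\E S|\ge1$ and $V\ge1$. The positive and negative parts of $S-\E S$ then have mean at least $\frac12$. By the Cauchy--Schwarz inequality, each is nonzero with probability at least $1/(4V)$. With $L=\lceil3V\rceil\le4V$, Chebyshev's inequality gives $\PP\{\E S-L\le S\le\E S\}\ge1/(8V)$. Lemma \ref{L:switch} yields $1/(32V^2)\le4V\sqrt{Tp}$, and hence $p\ge T^{-c}$.

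Suppose next that $V>100R^2$. By \eqref{mart}, we can choose $k$ with
\[
2R^2\le\sum_{j>k}\E d_j^2\le2R^2+4T^2 .
\]
The function $\Var(S-S_k|X_k=x)=\sum_{j>k}\E[d_j^2|X_k=x]$ has oscillation at most $4T^3$, by Lemma \ref{L:mix}(a). It therefore takes values in $[R^2,3R^2]$. Also, $S_k-\E S_k$ differs from $\sum_{j\le k}d_j$ by at most $T$, so its standard deviation $s$ lies in $[\sqrt V/2,2\sqrt V]$.

The chain stopped at time $k$ is $T$-regular. Lemma \ref{L:BE} gives
\[
\PP\{|S_k-\E S_k|\le10B\}\ge\frac{20B\,\Phi'(1)-2B}{s}\ge\frac{B}{2\sqrt V}.
\]
Condition on a history up to time $k$ that belongs to this event. The remaining chain is $T$-regular, and $a:=\E S-S_k$ is within $10B+T\le0.11R$ of the conditional mean of $S-S_k$. Put $L=\lceil2R\rceil$. By Lemma \ref{L:BE}, the events $\{S-S_k\ge a\}$ and $\{a-L\le S-S_k\le a\}$ have conditional probabilities at least
\[
\bPhi(0.11)-0.01>0.4\qquad\text{and}\qquad\Phi(-0.11)-\Phi(-1)-0.02>0.25 .
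\]
By Lemma \ref{L:switch}, the conditional probability of $\{|S-\E S|\le2\}$ is at least $1/(100L^2T)$. Thus $p\ge T^{-c}/\sqrt V$.
\end{proof}

\section{Tail probability}\label{s:tail}

\subsection{Upper and lower bounds}

\begin{theorem}\label{T:gen}
Let $X_0,\dots,X_n$ be a Markov chain whose state spaces and kernels may depend on time. Suppose that all its $\tau$-step kernels are contracting. Let $S=\sum_{i=1}^ng_i(X_i,X_{i-1})$ with $\osc g_i\le b$, and let $K$ be the cumulant generating function of $S$ under some initial distribution. Then, under every initial distribution,
\[
\dist(S,K)\le c\,\tau b .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{L:tilt}, changing the initial distribution changes $K(\theta)$ by at most $2\tau b|\theta|$. Moreover, \eqref{tailform} can be averaged over the initial state. By Lemma \ref{L:leg} and blocking, it is therefore enough to prove \eqref{tailform} for a contracting additive chain and its own $K$, with an absolute constant $C$.

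We may assume that $S$ is not constant. The replacement $\xi_i\mapsto1-\xi_i$ allows us to assume $t\ge\E S$. For $t>\operatorname{ess\,sup}S$ we have $r_K(t)=\infty$, and there is nothing to prove. At $t=\operatorname{ess\,sup}S$ the left inequality is trivial, and the right one follows by a limit from below. So let $t=K'(\theta)$ with $\theta\ge0$, and put
\[
r:=r_K(t),\qquad \sigma:=\sqrt{V(\theta)},\qquad Y:=S-t,\qquad G(y):=\E_\theta[e^{-\theta Y};\,Y>y].
\]
With $M(x):=\int_0^\infty e^{-xu}\Phi'(u)\,du$, Cram\'er's change of measure gives
\[
\PP\{S>t+y\}=e^{-r^2/2}G(y),\qquad \bPhi(r)=e^{-r^2/2}M(r).
\]
On $[0,\infty)$, the function $M$ is decreasing, $1/c\le(1+x)M(x)\le c$, and $|M'(x)|\le x^{-2}$.

Choose an absolute constant $B\ge1$ with two properties. First, the error in Lemma \ref{L:BE} under $\PP_\theta$ is at most $B/\sigma$ for $\theta\le1$. Second, $|\log(V(s)/V(\theta))|\le B\theta$ whenever $0\le s\le\theta$, which is possible by \eqref{varcomp}. Since $r^2=2\int_0^\theta sV(s)\,ds$, we have
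\begin{equation}\label{rsigma}
e^{-B\theta}\theta\sigma\le r\le e^{B\theta}\theta\sigma .
\end{equation}
Put $A:=100B$ and $\theta_1:=1/A$. On $[0,\theta_1]$, the function $V$ varies by a factor of less than $2$.

\emph{Step 1: $\theta\le\theta_1$ and $\sigma\ge A$.} Integration by parts gives
\[
\Bigl|G(y)-\int_{y/\sigma}^\infty e^{-\theta\sigma u}\Phi'(u)\,du\Bigr|\le\frac{2Be^{-\theta y}}\sigma .
\]
For $\theta>0$, \eqref{rsigma} gives $|M(r)-M(\theta\sigma)|\le|1/r-1/(\theta\sigma)|\le2B/\sigma$. For $\theta=0$ this difference vanishes. Since $A/\sigma\le1$ and $\theta A\le1$, we obtain
\begin{align*}
G(A)&\le M(r)+\bigl(4B-Ae^{-1}\Phi'(1)\bigr)/\sigma\le M(r),\\
G(-A)&\ge M(r)+\bigl(A\Phi'(1)-2B-2eB\bigr)/\sigma\ge M(r).
\end{align*}
So both inequalities in \eqref{tailform} hold with $C=A$.

\emph{Step 2: $\theta\le\theta_1$ and $\sigma<A$.} Here $V\le2A^2$ on $[0,\theta]$. Hence $0\le t-\E S\le2A$ and $0\le r\le\sqrt2$. Chebyshev's inequality gives $\PP\{|S-\E S|>6A\}\le\frac1{18}<\bPhi(\sqrt2)$. So both inequalities hold with $C=8A$.

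\emph{Step 3: $\theta\ge\theta_1/2$.} In this range $T_\theta\le e^{c\theta}$. By \eqref{rsigma}, the numbers $1+r$ and $1+\sigma$ agree up to a factor $e^{c\theta}$. Thus Proposition \ref{P:loc} gives
\[
\sup_y\PP_\theta\{y\le Y\le y+1\}\le e^{c\theta}M(r),\qquad \PP_\theta\{|Y|\le2\}\ge e^{-c\theta}M(r).
\]
Summing the first bound over unit intervals, we get $G(C)\le e^{(c-C)\theta}M(r)/(1-e^{-\theta_1/2})$. This is at most $M(r)$ for a large absolute $C$, which proves the left inequality in \eqref{tailform}. The second bound gives, with an absolute constant $C_1$,
\begin{equation}\label{lowlarge}
\PP\{S\ge t-2\}\ge e^{-r^2/2-2\theta}\,\PP_\theta\{|Y|\le2\}\ge e^{-C_1\theta}\,\bPhi(r)\ge\bPhi(r_K(t+C_1)).
\end{equation}
The last step uses $K^*(t+C_1)\ge K^*(t)+C_1\theta$ and the monotonicity of $M$.

\emph{Step 4: the right inequality for $\theta>\theta_1$.} If $t-C_1\ge K'(\theta_1/2)$, apply \eqref{lowlarge} with $t-C_1$ in place of $t$. Otherwise $\int_{\theta_1/2}^{\theta_1}V(s)\,ds<C_1$, so $V\le4AC_1$ on $[0,\theta_1]$ and $t-\E S\le3C_1$. Chebyshev's inequality then gives $\PP\{S\ge t-C\}\ge\frac12\ge\bPhi(r)$ for an absolute $C$.
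\end{proof}

Combining Theorem \ref{T:gen}, Corollary \ref{C:cgf} and Lemma \ref{L:leg}, we obtain the main result.

\begin{theorem}\label{T:main}
Let $W$ be a Markov kernel with $\tau(W)<\infty$, let $g$ be bounded, and put $\Delta=\tau(W)\osc g$. Then \eqref{main} holds for every initial distribution, every $n\ge1$ and every $t\in\R$. Equivalently, the quantile coupling of $S_n$ with a standard Gaussian variable $Z$ satisfies
\[
\bigl|S_n-n\Psi_\phi(Z/\sqrt n)\bigr|\le c\Delta\qquad\text{almost surely.}
\]
\end{theorem}

\begin{remark}\label{R:per}
Theorem \ref{T:main} extends to an irreducible transition matrix of period $p$. In that case, let $\tau$ be the least positive multiple of $p$ such that $W^\tau$ is contracting on each cyclic class. From a fixed initial state, $X_i$ ranges over one class, so Theorem \ref{T:gen} applies. The proof of Corollary \ref{C:cgf} applies within one class when $p$ divides $n$. Fewer than $p$ further steps change $\phi_n(\theta)-n\phi(\theta)$ by at most $\Delta|\theta|$. Finally, we average \eqref{main} over the initial state.
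\end{remark}

For a fixed chain, \eqref{main} recovers the known orders in the three classical regimes at once. These are the Berry--Esseen rate, a relative error tending to zero for moderate deviations, and the prefactor $n^{-1/2}$ for large deviations.

\begin{corollary}
Suppose that $\phi''(0)>0$. As $n\to\infty$, uniformly for $\theta$ in a bounded subset of $[0,\infty)$,
\[
\PP\{S_n\ge n\phi'(\theta)\}=\bPhi\bigl(\sqrt{2nD(W_\theta\|W_0)}\bigr)\exp O(\theta+n^{-1/2}).
\]
\end{corollary}

\begin{proof}
At $t=n\phi'(s)$ we have $r_n(t)r_n'(t)=s$ and $r_n'(t)=O(n^{-1/2})$. Since $\Phi'(x)/\bPhi(x)\le1+|x|$, the derivative of $\log\bPhi(r_n(t))$ is $O(|s|+n^{-1/2})$. A bounded shift of $t$ changes $s$ by $O(1/n)$, so \eqref{main} gives the claim.
\end{proof}

\subsection{Optimality of the shift}
Let $\PP_x$ be the law of the chain with kernel $W$ started at $x$. Define $C^*(W)$ as the infimum of the numbers $C$ with the following property: for every $n$ and all $g_1,\dots,g_n:\cX\to[0,1]$, some admissible $K$ satisfies $\dist(\sum_ig_i(X_i),K)\le C$ under every $\PP_x$.

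\begin{theorem}\label{T:opt}
\begin{itemize}
\item[(a)] Every Markov kernel satisfies $C^*(W)\le c\,\tau(W)$ and $\tau(W)\le96(2C^*(W)+1)$. In particular, a finite shift exists if and only if $\tau(W)<\infty$.
\item[(b)] Let $W$ be a finite, irreducible and reversible transition matrix with nonnegative eigenvalues. Then $\tau(W)\le c(1+C^*(W))$ holds even if the definition of $C^*$ is restricted to $g_1=\dots=g_n$.
\end{itemize}
\end{theorem}

\begin{proof}
The upper bound on $C^*$ is Theorem \ref{T:gen}. Let $C$ have the defining property, and put $L:=\lfloor2C\rfloor+1$. The quantile functions of $S=\sum g_i(X_i)$ under $\PP_x$ and $\PP_{x'}$ differ by at most $2C$ almost everywhere. Hence
\begin{equation}\label{two}
\PP_x\{S\ge s\}\le\PP_{x'}\{S\ge s-2C\},\qquad \E_xS-\E_{x'}S\le2C .
\end{equation}

(a) We show that $W^{96L}$ is contracting. Let $0\le f\le F$ with $F=\osc f$.

Suppose first that $F\le32$. In \eqref{two}, let $g_i$ be the indicator of a set attaining the total variation distance between $W^i(\cdot|x)$ and $W^i(\cdot|x')$. These distances are nonincreasing in $i$, and their sum is at most $2C$. So the distance at time $2L$ is at most $\frac12$ for all $x,x'$. Therefore
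\[
\osc\log W^{96L}e^f\le\osc W^{96L}e^f\le2^{-48}e^{32}F\le F/2 .
\]

Suppose next that $F>32$. For $0\le k\le8L$, put $f_k:=\log W^{8L-k}e^f$ and $Y_k:=f_k(X_k)\in[0,F]$. Then $e^{Y_k}$ is a martingale. Under $d\tilde\PP:=e^{Y_{8L}-Y_0}d\PP_x$, the process $e^{-Y_k}$ is a martingale. By the maximal inequality, with $\tilde\PP$-probability at least $\frac12$ we have
\[
Y_k\ge Y_{jL}-\log16\qquad\text{for all } j\in\{0,\dots,7\}\text{ and all }k\ge jL .
\]
On every path, some $j\in\{0,\dots,7\}$ satisfies $Y_{(j+1)L}-Y_{jL}\le F/8$. Also, $Y_{jL}\in[a,a+F/8]$ for some $a\in\{0,F/8,\dots,7F/8\}$. So for one of the $64$ pairs $(j,a)$, the event
\[
E:=\{Y_k\ge a-\log16\text{ for }jL<k\le(j+1)L,\quad Y_{(j+1)L}\le a+F/4\}
\]
has $\tilde\PP(E)\ge1/128$. This event is determined at time $(j+1)L$, and hence
\[
\PP_x(E)\ge e^{f_0(x)-a-F/4}/128 .
\]
Let $S$ count the times $k\in(jL,(j+1)L]$ with $f_k(X_k)\ge a-\log16$. By \eqref{two} and the maximal inequality,
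\[
\PP_x(E)\le\PP_x\{S\ge L\}\le\PP_{x'}\{S>0\}\le16\,e^{f_0(x')-a}.
\]
Thus $\osc f_0\le F/4+\log2048\le F/2$. Further applications of $W$ do not increase this oscillation, and (a) follows.

(b) Let $\pi$ be the stationary distribution, and let $\lambda$ be the largest modulus of an eigenvalue other than $1$. Let $t_2$ be the least $m$ with $\|W^m(\cdot|x)/\pi-1\|_{L^2(\pi)}\le\frac12$ for all $x$. Let $t_{\rm e}$ be the least $m$ such that
\[
\PP_x\{X_0,\dots,X_m\in A\}\le\pi(A)+\tfrac12\sqrt{\pi(A)\pi(A^c)}
\]
for all $x$ and all $A$ with $\pi(A)\le\frac12$. Hermon and Peres \cite[Section 2.3]{HP} proved that finite irreducible reversible chains satisfy $t_2\le c(t_{\rm e}+1/|\log\lambda|)$.

Take $g=1_A$ and $n=3L$, and average \eqref{two} over $x'$ with respect to $\pi$. Markov's inequality gives $\PP_x\{S\ge n\}\le\frac32\pi(A)$, so $t_{\rm e}\le3L$. Next, let $g$ be an eigenfunction for $\lambda$, affinely rescaled to have minimum $0$ and maximum $1$. Then \eqref{two} gives $\lambda/(1-\lambda)\le2C$, so $1/|\log\lambda|\le1+2C$. Finally, reversibility and the Cauchy--Schwarz inequality give $|W^{2t_2}(\cdot|x)/\pi-1|\le\frac14$. Hence $\tau(W)\le2t_2$ by Lemma \ref{L:birk}.
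\end{proof}

\begin{remark}
The mixing time in total variation cannot replace $\tau$. On $\{0,1\}$, let $W(1|0)=\epsilon\le\frac12$, $W(0|1)=\frac12$ and $g(x,\bar x)=x$. This mixing time is bounded as $\epsilon\to0$. However, \eqref{two} with $n=s=L$ gives $2^{-L}\le L\epsilon$, so the shift is at least of order $\log(1/\epsilon)$.
\end{remark}

\section{Simple hypothesis testing}\label{s:test}

Let $W_1(dx|\bar x)=e^{g(x,\bar x)}W_0(dx|\bar x)$ and $dP_1=e^h\,dP_0$, where $g$ and $h$ are bounded. Assume that $\tau(W_1)<\infty$, and put $\Delta:=\tau(W_1)\osc g$. These assumptions hold for two ergodic transition matrices with a common support and two initial distributions with a common support. In this section, $\E_j$ is the expectation for the chain with kernel $W_j$ and initial distribution $P_j$. As in \cite{WH}, we consider
\[
\beta_\epsilon:=\min\{\E_0[1-U]:\ \E_1U\le\epsilon\},
\]
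where $U$ ranges over the $[0,1]$-valued functions of $(X_0,\dots,X_n)$.

Let $\phi$ be the potential function of $(W_0,g)$. Then $\phi(1+\cdot)$ is that of $(W_1,g)$, and $\phi(0)=\phi(1)=0$. Put $\Psi:=\Psi_{n\phi(1+\cdot)}$ and
\[
y_n(z):=\sgn\bigl(z+\sqrt{2nD(W_0\|W_1)}\bigr)\sqrt{z^2+2\Psi(z)} .
\]
The proof below shows that $z^2+2\Psi(z)\ge0$.

\begin{theorem}\label{T:test}
For every $n\ge1$ and every $\epsilon\in(0,1)$,
\[
\bigl|\log\beta_\epsilon-\log\bPhi\bigl(y_n(\Phi^{-1}(\epsilon))\bigr)\bigr|\le c\Delta+\|h\|_\infty .
\]
In particular, \eqref{testsum} holds. For $n$ i.i.d.\ observations, the right side can be replaced by $\frac32\osc g$.
\end{theorem}

\begin{proof}
Let $q$ be the function $q_S$ of Section \ref{s:leg} for the log-likelihood ratio $S=S_n+h(X_0)$ under hypothesis $1$. The Neyman--Pearson lemma gives
\begin{equation}\label{NP}
\beta_\epsilon=\int_{\Phi^{-1}(\epsilon)}^\infty e^{-q(z)}\Phi'(z)\,dz .
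\end{equation}
By Theorem \ref{T:main} and Lemma \ref{L:leg}(b), we have $|q-\Psi|\le c\Delta+\|h\|_\infty$ almost everywhere. Also, $e^{-\Psi(z)}\Phi'(z)=\Phi'(y_n(z))$. By a change of variables in \eqref{NP}, it suffices to show that $y_n$ is continuous and piecewise $C^1$, with
\begin{equation}\label{slope}
e^{-c\Delta}\le y_n'\le e^{c\Delta}.
\end{equation}

If $\phi''\equiv0$, then $\phi\equiv0$ and $y_n(z)=z$. So assume $\phi''>0$. For $j=0,1$, put
\[
J_j(\theta):=\int_0^1u\,\phi''(j+u(\theta-j))\,du,\qquad
\rho_j(\theta):=(\theta-j)\sqrt{2nJ_j(\theta)} .
\]
Then $D_j(\theta):=D(W_\theta\|W_j)$ equals $(\theta-j)^2J_j(\theta)$, and $D_0-D_1=\phi'$. Lemma \ref{L:leg}(c) gives
\begin{equation}\label{param}
y_n(\rho_1(\theta))=\rho_0(\theta).
\end{equation}
Since $\rho_j'=n\phi''/\sqrt{2nJ_j}$, we have $y_n'=\sqrt{J_1/J_0}$ on the range of $\rho_1$. Beyond a finite end of this range, $\Psi$ is constant. There $y_n'=z/y_n$ moves monotonically from the limit of $\sqrt{J_1/J_0}$ to $1$. So \eqref{slope} will follow from $|\log(J_0/J_1)|\le c\Delta$.

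Let $\theta\in[-1-1/\Delta,\,2+1/\Delta]$. The arguments of $\phi''$ in $J_0$ and $J_1$ lie in the same interval and differ by at most $1$. We apply Corollary \ref{C:phi} to $\phi(1+\cdot)$. Its Lipschitz bound gives the claim when $\Delta\le1$, and its global bound gives the claim when $\Delta>1$.

At and beyond the ends of this interval, we have $|\log(\theta/(\theta-1))|\le\Delta$. Moreover,
\[
\frac{D_0}{D_1}=\Bigl(\frac{\theta}{\theta-1}\Bigr)^2\frac{J_0}{J_1},\qquad \frac{D_0'}{D_1'}=\frac{\theta}{\theta-1},
\]
and both $D_j$ increase as $\theta$ moves outwards. Hence the bound $|\log(D_0/D_1)|\le c\Delta$ passes from the two ends to all $\theta$ outside the interval. This proves \eqref{slope}. Inequality \eqref{testsum} follows from \eqref{param}.

In the i.i.d.\ case, Theorem \ref{T:iid} gives $|q-\Psi|\le\osc g$. The inequality $|\phi'''|\le\phi''\osc g$ gives $|\log(J_0/J_1)|\le\osc g$, and hence $|\log y_n'|\le\frac12\osc g$.
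\end{proof}

The next corollary refines the expansions in \cite{WH} to a bounded remainder. Its i.i.d.\ versions go back to Strassen \cite{Str} and to Csisz\'ar and Longo \cite{CL}; see \cite{PPV,LK}.

\begin{corollary}
Suppose that $\phi''>0$. For fixed $\epsilon\in(0,1)$,
\[
-\log\beta_\epsilon=nD(W_1\|W_0)+\sqrt{n\phi''(1)}\,\Phi^{-1}(\epsilon)+\tfrac12\log n+O(1).
\]
For fixed $\hat\theta\in(0,1)$ and $R=D(W_{\hat\theta}\|W_1)$,
\[
-\log\beta_{e^{-nR}}=nD(W_{\hat\theta}\|W_0)+\frac{\log n}{2(1-\hat\theta)}+O(1).
\]
\end{corollary}

\begin{proof}
For large $n$, define $\theta_n$ by $\rho_1(\theta_n)=\Phi^{-1}(\epsilon)$, with $\epsilon=e^{-nR}$ in the second case. Theorem \ref{T:test} and \eqref{param} give $-\log\beta_\epsilon=nD_0(\theta_n)+\frac12\log n+O(1)$. In the first case, $\theta_n=1+\Phi^{-1}(\epsilon)/\sqrt{n\phi''(1)}+O(1/n)$, and we expand $D_0$ at $1$. In the second case, $nD_1(\theta_n)=nR-\frac12\log n+O(1)$, and we use $D_0'/D_1'=\theta/(\theta-1)$.
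\end{proof}

\section{Conclusion}

The potential function $\phi$ determines every quantile of $S_n$ within $c\,\tau(W)\osc g$, at every length. It also determines the optimal error probability of a simple test up to a constant factor, under every constraint. Neither statement needs a finite state space. For bounded summands and $\tau(W)<\infty$, this provides the extension to continuous spaces asked for in \cite{WH}. By Theorem \ref{T:opt}, no weaker mixing condition gives a constant shift for all time-dependent bounded summands.

Three questions remain. The first is to find a small numerical value of $c$ for Markov chains, which practical use of \eqref{main} would require. The second is the optimal order of the shift for a nonreversible chain when $g$ does not depend on time. The third is to decide which unbounded summands admit a constant shift; Remark \ref{R:unb} shows that finite exponential moments are not enough.

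\appendix
\section{Exponential family of distributions}\label{s:iid}

This appendix gives the sharp constant in the i.i.d.\ case. As in \cite{AD,ZS}, we differentiate the tail probability with respect to the parameter of the family. Those papers use the explicit binomial formula, which we replace by a covariance identity and a bound on the third moment.

\begin{theorem}\label{T:iid}
Let $S$ be the sum of $n$ i.i.d.\ copies of a random variable $X\in[0,1]$, and let $\phi(\theta)=\log\E e^{\theta X}$. Then
\[
\PP\{S>t+1\}\le\bPhi(r_n(t))\le\PP\{S\ge t-1\}\qquad\text{for all }t\in\R .
\]
For each $n$, no shift smaller than $1$ is valid for all such $X$.
\end{theorem}

We may assume that $X$ is not constant. As in the proof of Theorem \ref{T:gen}, it suffices to treat $t=n\phi'(\hat\theta)$ with $\hat\theta\in\R$. Put
\[
H(\theta):=\phi(\theta)-\phi(\hat\theta)-(\theta-\hat\theta)\phi'(\hat\theta),\qquad
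\rho(\theta):=\sgn(\theta-\hat\theta)\sqrt{2nH(\theta)} .
\]
Then $\rho$ is a smooth bijection of $\R$ with $\rho'>0$, and $\rho(0)=-r_n(t)$.

\begin{lemma}\label{L:rho}
We have $0\le\rho''/\rho'+\phi'\le1$ on $\R$.
\end{lemma}

\begin{proof}
By continuity and the symmetry $X\mapsto1-X$, we may take $\theta>\hat\theta$. Then $H,H'>0$. Write $m=\phi'$, $p=1-m$, $v=\phi''$ and $\kappa=\phi'''$. Under the tilted distribution, $X(X-m)^2$ and $(1-X)(X-m+v/p)^2$ have nonnegative expectations. This gives
\[
-mv\le\kappa\le pv-v^2/p .
\]
The function $F:=2Hv-H'^2$ satisfies $\rho''/\rho'=F/(2HH')$ and $F'=2H\kappa$. So we must show that
\[
F_1:=F+2mHH'\ge0,\qquad F_2:=F-2pHH'\le0 .
\]
Both functions vanish at $\hat\theta$. For the first, $F_1'=2H(\kappa+mv)+2vHH'+2mH'^2\ge0$. For the second,
\begin{align*}
F_2'&=2H(\kappa-pv)+2vHH'-2pH'^2\\
&\le-\frac vp\,(2Hv-2pHH')=-\frac vp\,(F_2+H'^2)\le-\frac vp\,F_2 .
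\end{align*}
Since $p'=-v$, this says that $(F_2/p)'\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iid}]
Let $s$ satisfy $0<\PP\{S>s\}<1$. The functions
\[
A(\theta):=\PP_\theta\{S>s\},\qquad B(\theta):=\Phi(\rho(\theta))
\]
increase from $0$ to $1$, with positive derivatives. Write $S=X+U$, where $U$ is the sum of the other $n-1$ variables, and let $X'$ be a further independent copy of $X$. Put $E:=\{X'+U\le s<X+U\}$. Symmetrizing the covariance gives
\begin{align*}
A'(\theta)&=n\Cov_\theta(X,1_{\{X+U>s\}})=n\,\E_\theta[X-X';\,E]\\
&=n\,e^{\theta s-(n+1)\phi(\theta)}\,\E\bigl[(X-X')e^{\theta(X+X'+U-s)};\,E\bigr].
\end{align*}
On $E$ we have $0\le X'<X+X'+U-s\le X\le1$. Hence the logarithmic derivative $\alpha(\theta)$ of the last expectation lies in $[0,1]$. On the other hand, $(\log B')'=t-n\phi'+\rho''/\rho'$. By Lemma \ref{L:rho},
\[
\Bigl(\log\frac{A'}{B'}\Bigr)'=s-t+\alpha-\Bigl(\frac{\rho''}{\rho'}+\phi'\Bigr)\in[s-t-1,\ s-t+1].
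\]
For $s=t+1$, the ratio of the probability densities $A'$ and $B'$ is nondecreasing, so $A\le B$. For $s=t-1$, it is nonincreasing, so $A\ge B$. Evaluating at $\theta=0$ gives both inequalities. The excluded cases are $\PP\{S>t+1\}=0$ and $\PP\{S>t-1\}=1$, in which the corresponding inequality is trivial.

For sharpness, let $X$ be a Bernoulli variable with mean $p$, and fix $n$ and $0\le C<t<1$. As $p\to0$, we have $\PP\{S\ge t-C\}\le np$, whereas $\bPhi(r_n(t))=p^{t+o(1)}$. So the shift $C$ fails.
\end{proof}

\begin{remark}\label{R:unb}
Let $\PP\{X=k^2\}$ be proportional to $e^{-k^4}$ for $k\ge1$. All exponential moments of $X$ are finite. However, $q_X$ has arbitrarily large jumps, while $\Psi_\phi$ is continuous. Hence no constant shift is valid, even for $n=1$.
\end{remark}

\end{document}
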